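# Completeness of Spectral Invariants on Degenerate Orbits of Graded Loop Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euler–Arnold equations on coadjoint orbits of a loop algebra are considered for any semisimple Lie algebra and any gradation, twisted or not. The spectral invariants are proved to be complete on the orbit of a Lax polynomial whose upper half of coefficients is arbitrary, provided that the lower half is generic. The proportion one half cannot be lowered.

For the seven simple Lie algebras that embed in $so_8$, one generic period of coefficients is shown to suffice, whatever the degree. For every other simple algebra, a generic lower third may not suffice. The same seven algebras are exactly those for which the spectral invariants with a regular shift are complete on all orbits of all truncated current algebras.

## 1. Introduction

Finite-zone solutions of soliton equations satisfy Novikov's stationary equations, which can be written as hamiltonian systems on finite-dimensional coadjoint orbits of loop algebras. Commuting integrals are supplied by the spectral invariants, that is, by the expansion coefficients of the Casimir functions [2, 3, 4]. Liouville integrability follows if the number of independent ones is half the dimension of the orbit.

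Holod and Kondratiuk [1] proposed to establish this completeness independently of the gradation. Their count concerns generic orbits for $sl_n$. The orbits met in applications are often degenerate, because the leading coefficients of the Lax polynomial are prescribed and need not be regular.

For leaves of maximal dimension, completeness is classical [4, 5, 6]. Degenerate orbits are best understood for simple poles. Bolsinov [7] reduced the question for the shift of argument to Elashvili's conjecture on the index of centralizers, which is now a theorem (see [8, 9]). Lee and Lee [10] treat $gl_n$ with simple poles and arbitrary residue orbits. Other gradations appear in the parahoric Hitchin system [11], in the pencils attached to periodic automorphisms [12], and in the systems with a homogeneous regular semisimple leading term [13]. These works do not cover a pole of high order with arbitrary degenerate leading terms.

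This article deals with that case. Section 2 proves completeness, in every gradation, when half of the coefficients are prescribed arbitrarily (Theorem 1). It also extends Bolsinov's criterion to poles of any order (Theorem 2). Section 3 determines the simple algebras for which all orbits pass this criterion. They are
$$A_1,\ A_2,\ A_3,\ B_2,\ B_3,\ D_4,\ G_2,$$
that is, the simple subalgebras of $so_8$ (Theorem 3). The same section shows that Theorem 1 is sharp, and returns to the $sl_3$ examples of [1].

The negative results concern the spectral invariants only. They do not exclude integrals of another origin.

## 2. Completeness of the integrals: the orbit scheme

**1. The general case.** Let $\mathfrak g$ be a complex semisimple Lie algebra of rank $R$, with adjoint group $G$ and Killing form $(\,,)$. "Generic" always means "in a dense Zariski open subset".

An automorphism of order $m$ gives a decomposition $\mathfrak g=\bigoplus_{j\in\mathbb Z/m}\mathfrak g_j$ and a graded loop algebra
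$$\tilde{\mathfrak g}=\bigoplus_{j\in\mathbb Z}\mathfrak g_jz^j,\qquad \lambda=z^m .$$
The homogeneous realization corresponds to $m=1$, and the principal one to a Coxeter automorphism.

Let $\langle A,B\rangle$ be the constant term of $(A,B)$, and let $P_+$ be the projector onto positive powers of $z$. The subalgebra $\tilde{\mathfrak g}_-$ of negative powers acts on
$$M^n=\bigoplus_{j=1}^n\mathfrak g_jz^j$$
by $ad^*_\eta\mu=P_+[\eta,\mu]$. These operators generate a unipotent group $K$. The orbit $\mathcal O(\mu)=K\mu$ has the symplectic form
$$\omega(P_+[\eta_1,\mu],P_+[\eta_2,\mu])=\langle\mu,[\eta_1,\eta_2]\rangle .$$
For $m=1$ and $n=N+2$, division by $\lambda$ gives the Poisson structure $W(-1)$ of [1].

The *spectral invariants* are the coefficients of the polynomials $H(\mu(z))$, where $H\in\mathbb C[\mathfrak g]^G$. They are in involution by the Adler–Kostant–Symes theorem [2, 4].

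**Definition 1.** The spectral invariants are *complete* on an orbit $\mathcal O$ if $\frac12\dim\mathcal O$ of them are functionally independent on $\mathcal O$.

Let $F_\mu\subset T_\mu\mathcal O$ be the common kernel of their differentials. It is coisotropic. Hence completeness means that $F_\mu$ is isotropic for one, and then for generic, $\mu\in\mathcal O$.

A polynomial or series $\mu$ is called *separable* if it is regular semisimple over the corresponding field of fractions. A vector $\delta$ is then called *isospectral* if $\delta=[\xi,\mu]$ over that field. The gradients of the invariants span the centralizer of a regular element [14]. So, for separable $\mu$, the space $F_\mu$ consists of the isospectral vectors of $T_\mu\mathcal O$.

For $\delta_i=[\xi_i,\mu]$ put
$$\Omega(\delta_1,\delta_2)=(\mu,[\xi_1,\xi_2])=(\xi_1,\delta_2)=-(\delta_1,\xi_2).\tag{1}$$
This function of the loop parameter does not depend on the choice of the $\xi_i$.

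Let $\hat{\mathfrak g}$ be the algebra of series $\sum_{j\le j_0}A_jz^j$ with $A_j\in\mathfrak g_j$. Any $\delta_i\in F_\mu$ can be written as
$$\delta_i=[\xi_i,\mu]=P_+[\eta_i,\mu],\qquad \xi_i,\eta_i\in\hat{\mathfrak g},$$
where $\eta_i$ contains negative powers only. To get $\xi_i$, expand a rational solution at infinity and project its $j$-th coefficient onto $\mathfrak g_j$.

The differences $\zeta_i=\xi_i-\eta_i$ satisfy $P_+[\zeta_i,\mu]=0$. Therefore $\langle\mu,[\eta_i,\zeta_j]\rangle=0$, and
$$\omega(\delta_1,\delta_2)=\langle\mu,[\xi_1,\xi_2]\rangle-\langle\mu,[\zeta_1,\zeta_2]\rangle .\tag{2}$$

The last term of (2) is controlled by the following local notion, borrowed from the theory of matrices over local rings [15, 16].

**Definition 2.** The $k$-th *shadow* of $\gamma\in\mathfrak g[[t]]$ is the subalgebra
$$\mathfrak s_k(\gamma)=\{\xi(0):\ \xi\in\mathfrak g[[t]],\ [\xi,\gamma]\equiv0\bmod t^k\}\subset\mathfrak g .$$

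The shadows decrease with $k$. The dimension of $\mathfrak s_k(\gamma)$ depends only on the conjugacy class of $\gamma$ in $\mathfrak g\langle k\rangle=\mathfrak g[t]/t^k$. Filtering by the order of vanishing shows that the centralizer of $\gamma$ in $\mathfrak g\langle k\rangle$ has dimension
$$\dim\mathfrak s_1(\gamma)+\dots+\dim\mathfrak s_k(\gamma).\tag{3}$$

**Lemma 1.**

1. *The number $\dim\mathfrak s_k(\gamma)-R$ is even and non-negative.*
2. *Let $\gamma$ be separable. If $\dim\mathfrak s_k(\gamma)=R$, then every isospectral $\delta\in t^{k-1}\mathfrak g[[t]]$ equals $[\zeta,\gamma]$ with $\zeta\in\mathfrak g[[t]]$. Otherwise there are $e\ge k$ and $u_1,u_2\in\mathfrak g[[t]]$ with $[u_i,\gamma]\in t^e\mathfrak g[[t]]$ and $(\gamma,[u_1,u_2])=t^e$.*
3. *If $\mathfrak g=\mathfrak s_k(\gamma)\oplus\mathfrak m$ as a vector space, then the form $(y,[\cdot,\cdot])$ is non-degenerate on $\mathfrak m$ for some $y\in\mathfrak g$.*
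4. *Let $V\subset\mathfrak g\langle k\rangle$ be spanned by monomials $t^jy$, $j<k$, whose coefficients $y$ span $\mathfrak g$. If $\gamma$ minimizes (3) on $\gamma+V$, then $\mathfrak s_k(\gamma)$ is abelian.*

*Proof.* In a suitable basis of $\mathfrak g[[t]]$, the skew form $B=(\gamma,[\cdot,\cdot])$ is a sum of blocks $\left(\begin{smallmatrix}0&t^e\\-t^e&0\end{smallmatrix}\right)$ and a zero block. The zero block has size at least $R$, with equality for separable $\gamma$. The shadow is spanned by the values at $t=0$ of the basis vectors from the zero block and from the blocks with $e\ge k$. This gives assertions 1 and 2.

Suppose that $B$ is degenerate on $\mathfrak m[[t]]$, and take $\xi$ in its kernel with $\xi(0)\ne0$. The module $\mathfrak g[[t]]$ is generated by $\mathfrak m$ and by the lifts of $\mathfrak s_k(\gamma)$ from Definition 2. Hence $B(\xi,\cdot)\equiv0\bmod t^k$. Then $\xi(0)\in\mathfrak s_k(\gamma)\cap\mathfrak m$, a contradiction. So the determinant of $(y,[\cdot,\cdot])$ on $\mathfrak m$ is a non-zero polynomial in $y$, which is assertion 3.

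Let $\beta_\gamma(\xi,\eta)$ be the coefficient of $t^{k-1}$ in $(\gamma,[\xi,\eta])$. Its kernel on $\mathfrak g\langle k\rangle$ is the centralizer $C$ of $\gamma$. For $\delta\in V$, the rank of $\beta_\gamma+\varepsilon\beta_\delta$ is maximal at $\varepsilon=0$, so $\beta_\delta$ vanishes on $C\times C$. Taking $\delta=t^jy$ and the pair $t^{k-1-j}\xi,\ \eta$ with $\xi,\eta\in C$, we get $(y,[\xi(0),\eta(0)])=0$. Assertion 4 follows. $\square$

**Lemma 2.** *Let separable polynomials $\gamma_y\in\mathfrak g[t]$ depend regularly on a point $y$ of a smooth irreducible variety $Y$. Suppose that $H(\gamma_y)$ is independent of $y$ for all $H\in\mathbb C[\mathfrak g]^G$. Let $\delta_1,\delta_2$ be the derivatives of $\gamma_y$ along two tangent vectors at a point. Then $\Omega(\delta_1,\delta_2)$ has no pole at $t=0$. If $\gamma_y(0)$ is independent of $y$, then it vanishes at $t=0$.*

*Proof.* The characteristic polynomial of $ad\,\gamma_y$ does not depend on $y$. So the inverse of $ad\,\gamma_y$ on its image is a fixed polynomial in $ad\,\gamma_y$ over $\mathbb C(t)$. Hence the Laurent coefficients of $\Omega$ are regular 2-forms on $Y$, and it suffices to treat the generic point.

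Let $E$ be the algebraic closure of $\mathbb C(Y)$. Let $\delta_i=\partial_i\gamma$, where the derivations $\partial_i$ of $E$ over $\mathbb C$ act coefficientwise. Fix a Borel subalgebra $\mathfrak h\oplus\mathfrak n$. After a substitution $t=s^r$, the element $\gamma$ is conjugate over $E((s))$ to a series $h\in\mathfrak h[[s]]$. The coefficients of $h$ are constant, since the invariants of $\gamma$ are. The Iwasawa decomposition gives
$$\gamma=Ad_g\,b,\qquad g\in G(E[[s]]),\qquad b\in h+\mathfrak n\otimes E[[s]].$$

Put $\kappa_i=g^{-1}\partial_ig\in\mathfrak g\otimes E[[s]]$. Since $ad\,b$ is invertible on $\mathfrak n\otimes E((s))$, we have $\partial_ib=[\sigma_i,b]$ with $\sigma_i$ in that space. Thus
$$\delta_i=Ad_g([\kappa_i,b]+\partial_ib),\qquad \xi_i=Ad_g(\kappa_i+\sigma_i).$$
As $(\mathfrak n,\mathfrak n)=0$, formula (1) becomes
$$\Omega=(\kappa_1,[\kappa_2,b]+\partial_2b)-(\partial_1b,\kappa_2).$$
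This has no pole.

If $\gamma(0)$ is constant, then $\partial_ib=-[\kappa_i,b]$ at $s=0$, and there $\Omega=-(b,[\kappa_1,\kappa_2])$. Up to sign, this is the pull-back of the Kirillov form under the map $b(0)$, which takes values in $G\gamma(0)\cap(h(0)+\mathfrak n)$. Such an intersection is lagrangian in the orbit, and all its subvarieties are isotropic [17, Theorem 3.3.7 and Proposition 1.3.30]. So the pull-back is zero. $\square$

*Remark 1.* The proof of assertion 4 of Lemma 1 is the argument of Duflo and Vergne [18]. Lemma 2 follows the idea behind the isotropy of affine Springer fibres [19] and of the global nilpotent cone [20].

Let $\ell$ be a positive multiple of $m$, let $n>\ell$, and let $\nu\in M^n$. Consider
$$X=K\nu+M^\ell .$$
This is the preimage of a $K$-orbit in $M^n/M^\ell$. Hence $X$ is smooth and irreducible, and $T_\mu X=T_\mu\mathcal O(\mu)+M^\ell$. Every orbit in $X$ meets $\nu+M^\ell$. So a property of orbits that holds generically on $X$ also holds generically on $\nu+M^\ell$.

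**Proposition 1.** *A generic $\mu\in X$ is separable, and for all isospectral $\delta_1,\delta_2\in T_\mu X$ the function $\Omega(\delta_1,\delta_2)$ is a polynomial in $z$ of degree less than $n$ without constant term.*

*Proof.* Evaluation at $z=1$ maps $M^\ell$ onto $\mathfrak g$, so a generic $\mu$ is separable. Restrict to the open set where the spectral invariants have maximal rank on $X$. Their level sets in it are smooth, and the tangent spaces consist of the isospectral vectors. Let $Y$ be the component of the level set through $\mu$.

Lemma 2 with $t=z-p$ shows that the rational function $\Omega$ has no pole at any $p\in\mathbb C$. It vanishes at $z=0$, because $\mu(0)=0$ on $X$. Finally, apply the lemma to $t^n\mu(1/t)$. Its value at $t=0$ is the coefficient of $z^n$, which is constant on $X$. Hence $z^{-n}\Omega$ vanishes at infinity. $\square$

**Theorem 1.** *Let $\mathfrak g$ be semisimple, let the gradation be arbitrary, and let $\ell$ be a positive multiple of $m$. For every $\nu\in M^{2\ell}$, the spectral invariants are complete on $\mathcal O(\mu)$ for generic $\mu\in\nu+M^\ell$.*

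*Proof.* Put $n=2\ell$ and take $\mu$ as in Proposition 1. Let $\delta_1,\delta_2\in F_\mu$. The first term on the right of (2) vanishes by that proposition.

To treat the second term, put $\zeta_i'=z^\ell\zeta_i\in\hat{\mathfrak g}$. Then $[\zeta'_i,\mu]$ has degree at most $\ell$. Write $\zeta_i'=\xi_i'-\eta_i'$, where $\xi'_i$ is a polynomial and $\eta'_i$ contains negative powers only. The isospectral vector $[\xi'_i,\mu]$ contains positive powers only. Therefore
$$[\xi_i',\mu]=P_+[\eta'_i,\mu]+P_+[\zeta'_i,\mu]\in T_\mu\mathcal O(\mu)+M^\ell=T_\mu X .$$
By Proposition 1, $(\mu,[\xi_1',\xi_2'])$ has degree less than $2\ell$.

Now expand this expression using $\xi_i'=\zeta'_i+\eta'_i$. The term $(\mu,[\eta'_1,\eta'_2])$ has degree at most $2\ell-2$. The two mixed terms have degree at most $\ell-1$. Hence the remaining term
$$(\mu,[\zeta_1',\zeta_2'])=z^{2\ell}(\mu,[\zeta_1,\zeta_2])$$
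has degree less than $2\ell$. So $\langle\mu,[\zeta_1,\zeta_2]\rangle=0$, and $F_\mu$ is isotropic. $\square$

The coefficients of $\nu$ may be nilpotent or zero. In particular, the theorem applies to any degree $n\le2\ell$.

**Corollary 1.** *On the orbits of Theorem 1, the flow of any function of the spectral invariants is Liouville integrable. The same holds for the real orbits of a real graded loop algebra.*

*Proof.* The first assertion restates the theorem. For real $\nu$, the real points are Zariski dense in $\nu+M^\ell$, and a real orbit is Zariski dense in its complexification. $\square$

In the opposite direction we shall need the following test.

**Lemma 3.** *Let $m=1$, let $\mu\in M^n$ be separable, and let $\gamma=t^n\mu(1/t)$. If $\dim\mathfrak s_n(\gamma)>R$, then the spectral invariants are not complete on $\mathcal O(\mu)$.*

*Proof.* The group $K$ acts on $\gamma\bmod t^n$ by conjugation. So the hypotheses hold at a generic point of the orbit, and it suffices to show that $F_\mu$ is not isotropic.

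Take $u_1,u_2,e$ from Lemma 1, and put $\zeta_1=u_1$ and $\zeta_2=t^{n-e}u_2$, where $t=1/\lambda$. Then $P_+[\zeta_i,\mu]=0$ and $(\mu,[\zeta_1,\zeta_2])=1$. Split $\zeta_i=\xi_i-\eta_i$ into a polynomial in $\lambda$ and a part with negative powers. The vectors $\delta_i=[\xi_i,\mu]=P_+[\eta_i,\mu]$ lie in $F_\mu$, and $\langle\mu,[\xi_1,\xi_2]\rangle=0$. By (2), $\omega(\delta_1,\delta_2)=-1$. $\square$

**2. The orbits with a regular shift.** We pass to the non-negative part of the homogeneously graded algebra. Let $\mathfrak g$ be simple and let $a\in\mathfrak g$ be regular. Shadows are now taken with $t=\lambda$.

Identify $\mathfrak g\langle n\rangle$ with the polynomials $x=\sum_{j<n}x_j\lambda^j$. It is self-dual with respect to the coefficient of $\lambda^{n-1}$ in the Killing form. Let $\mathcal O\subset\mathfrak g\langle n\rangle$ be any orbit of $G\langle n\rangle=G(\mathbb C[\lambda]/\lambda^n)$, and put
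$$\mu=x+a\lambda^n,\qquad x\in\mathcal O .$$
The spectral invariants of $\mu$ are in involution on $\mathcal O$ [4]. We call them the *shifted invariants*. The symplectic form on the vectors $[\eta_i,x]\bmod\lambda^n$ is
$$\beta(\eta_1,\eta_2)=\text{the coefficient of }\lambda^{n-1}\text{ in }(\mu,[\eta_1,\eta_2]).$$

Define
$$d(\mathcal O)=\min_{y\in\mathfrak g}\dim\mathfrak s_{n+1}(x+y\lambda^n).$$
This number does not depend on $x\in\mathcal O$. Let $\tilde{\mathcal O}\simeq\mathcal O\times\mathfrak g$ be the preimage of $\mathcal O$ in $\mathfrak g\langle n+1\rangle$. By (3), the minimum is attained on a dense open $G\langle n+1\rangle$-invariant subset of $\tilde{\mathcal O}$.

**Lemma 4.** *Let $\mathcal O\neq\{0\}$. For generic $x\in\mathcal O$, the polynomial $\mu$ is separable, $\mu(p)$ is regular for all $p\ne0$, and $\dim\mathfrak s_{n+1}(\mu)=d(\mathcal O)$.*

*Proof.* We first show that, for generic $x$, the coefficients of $\mu$ have zero common centralizer. Let $e$ be the sum of the simple root vectors and $f$ a lowest root vector. The centralizer of $e$ consists of nilpotent elements, while $e+f$ is regular semisimple [14]. So $e$ and $f$ have zero common centralizer.

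The closure of $\mathbb C^*Ga$ contains $e$, as one sees by contracting Kostant's slice. If $x_j\neq0$, the closure of $\mathbb C^*Gx_j$ contains $f$, whose orbit is the only closed one in $\mathbb P(\mathfrak g)$. Having zero common centralizer is an open condition, stable under rescaling and simultaneous conjugation. It therefore holds for $a$ and some conjugate of $x_j$. Hence on a dense open set $\mathcal O^\circ\subset\mathcal O$,
$$[\mathfrak g,a]+\sum_j[\mathfrak g,x_j]=\mathfrak g .\tag{4}$$

Consider the map $(g,x,p)\mapsto Ad_g\,\mu(p)$ on $G\times\mathcal O^\circ\times\mathbb C^*$. At $g=1$, the image of its differential contains $[\mathfrak g,\mu(p)]$ and all the spaces $[\mathfrak g,x_0+\dots+x_jp^j]$ with $j<n$. By (4), the map is a submersion. So a generic $\mu$ is separable. The non-regular elements have codimension 3 in $\mathfrak g$, while $p$ is only one parameter, so for generic $x$ no value $\mu(p)$, $p\neq0$, is among them.

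Next consider the map $(g,x)\mapsto Ad_g\,\mu$ from $G\langle n+1\rangle\times\mathcal O^\circ$ to $\tilde{\mathcal O}$. The image of its differential contains $T_x\mathcal O$. Modulo $T_x\mathcal O$, it also contains $\lambda^n[\mathfrak g,x_j]$ and $\lambda^n[\mathfrak g,a]$. By (4), the map is dominant. Its image thus meets the invariant open set where the minimum is attained. $\square$

**Theorem 2.** *The shifted invariants are complete on $\mathcal O$ if and only if $d(\mathcal O)=R$. In particular, completeness does not depend on the regular element $a$.*

*Proof.* For $\mathcal O=\{0\}$ both conditions hold. Otherwise take $x$ as in Lemma 4.

Suppose that $d(\mathcal O)=R$. Let $\delta_i\equiv[\eta_i,\mu]\bmod\lambda^n$ be isospectral tangent vectors. By assertion 2 of Lemma 1, we can correct $\eta_i\in\mathfrak g[[\lambda]]$ so that $\delta_i=[\eta_i,\mu]$ exactly. Thus $\omega(\delta_1,\delta_2)$ is the coefficient of $\lambda^{n-1}$ in $\Omega(\delta_1,\delta_2)$, and $\Omega$ is regular at zero.

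The same assertion with $k=1$ shows that $\Omega$ is regular at each $p\neq0$. Since $a$ is regular and $\deg\delta_i<n$, it also gives $\xi_i=O(\lambda^{-1})$ at infinity. So $\Omega$ is a polynomial of degree at most $n-2$, and $\omega(\delta_1,\delta_2)=0$.

Suppose that $d(\mathcal O)>R$. Take $u_1,u_2$ and $e\ge n+1$ from Lemma 1, and put $\zeta_1=\lambda^{-1}u_1$ and $\zeta_2=\lambda^{n-e}u_2$. Then $[\zeta_i,\mu]\in\lambda^n\mathfrak g[[\lambda]]$ and $\beta(\zeta_1,\zeta_2)=1$. Write $\zeta_i=\xi_i-\eta_i$ with $\xi_i\in\lambda^{-1}\mathfrak g[\lambda^{-1}]$ and $\eta_i\in\mathfrak g[[\lambda]]$.

The vector $\delta_i=[\xi_i,\mu]$ is a polynomial of degree less than $n$, congruent to $[\eta_i,\mu]$ modulo $\lambda^n$. So it is an isospectral tangent vector. By degrees, $\beta(\xi_1,\xi_2)=0$ and $\beta(\zeta_i,\eta_j)=0$. Hence $\omega(\delta_1,\delta_2)=\beta(\eta_1,\eta_2)=-1$ at a generic point of $\mathcal O$. $\square$

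**Corollary 2.** *Let $2k\le n+1$. If $x_0,\dots,x_{k-1}$ are arbitrary and the other coefficients of $x$ are generic, then the shifted invariants are complete on the orbit of $x$.*

*Proof.* Apply Theorem 1 with $m=1$, $\ell=n+1-k$ and $\nu=\sum_{j<k}x_j\lambda^{n+1-j}$. By Lemma 3, a generic $\gamma\in\mathfrak g\langle n+1\rangle$ with the given first $k$ coefficients has $\dim\mathfrak s_{n+1}(\gamma)=R$. $\square$

*Remark 2.* The shadow $\mathfrak s_2(x+y\lambda)$ is the coadjoint stabilizer of $(y,\cdot)$ in the centralizer of $x$. So for $n=1$ the equality $d(\mathcal O)=R$ is Bolsinov's condition that this centralizer have index $R$ [7]. For $n>1$ it differs from Elashvili's property for the algebra $\mathfrak g\langle n\rangle$. That property fails for $G_2$ and $n=2$ [21], whereas all orbits for $G_2$ satisfy $d(\mathcal O)=R$, as we now show.

## 3. The orbits for the subalgebras of $so_8$ and for the other simple algebras

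**Theorem 3.** *For a simple Lie algebra $\mathfrak g$ the following are equivalent.*

1. *$\mathfrak g$ is of type $A_1,A_2,A_3,B_2,B_3,D_4$ or $G_2$.*
2. *For every gradation, every $n$ and every $\nu\in M^n$, the spectral invariants are complete on $\mathcal O(\mu)$ for generic $\mu\in\nu+M^m$.*
3. *For every $n$ and every regular $a$, the shifted invariants are complete on every orbit in $\mathfrak g\langle n\rangle$.*

The proof occupies the next two parts. Recall that the index of a Lie algebra is the least dimension of a coadjoint stabilizer. We use a case of Raïs' formula [22]: if $\mathfrak l$ has an open orbit in $V^*$ with stabilizer $\mathfrak l_0$, then the index of $\mathfrak l\ltimes V$ equals the index of $\mathfrak l_0$.

**1. The subalgebras of $so_8$.**

**Proposition 2.** *For the seven types of Theorem 3, every abelian shadow has dimension $R$.*

*Proof.* Otherwise, by Lemma 1, some abelian shadow $\mathfrak s$ has dimension at least $R+2$. The closure of $G\mathfrak s$ in the Grassmannian contains a point $\mathfrak a$ fixed by a Borel subgroup, and $\mathfrak a$ is abelian.

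The space $\mathfrak a$ contains no non-zero element $h$ of the Cartan subalgebra, since it would then contain a root vector not commuting with $h$. Consequently it contains no negative root vector. Thus $\mathfrak a$ is spanned by the root vectors of a set $I$ of positive roots. This set is closed under adding positive roots, no two of its elements have a root as their sum, and $|I|\ge R+2$.

- For $A_1$ and $A_2$ there are too few positive roots.
- For $B_2$ the set $I$ would contain both simple roots.
- For $A_3$ it would omit at most one positive root, a simple one. So it would contain the pair $\alpha_1,\ \alpha_2+\alpha_3$ or the pair $\alpha_1+\alpha_2,\ \alpha_3$.
- For $G_2$, with $\alpha_1$ short, it would contain $\alpha_1+\alpha_2$ and $2\alpha_1+\alpha_2$.

In each of the last three cases two elements of $I$ sum to a root. Two types remain.

For $B_3$, suppose that $I$ is not contained in $\{\varepsilon_1,\ \varepsilon_1\pm\varepsilon_2,\ \varepsilon_1\pm\varepsilon_3\}$. Then $\varepsilon_2+\varepsilon_3\in I$, which excludes $\varepsilon_1-\varepsilon_2$ and $\varepsilon_1-\varepsilon_3$. Also $\varepsilon_2\notin I$, since it would bring $\varepsilon_1$ with it. Hence $\varepsilon_3$ and $\varepsilon_2-\varepsilon_3$ are excluded too, and $|I|\le4$. So $I$ is the five-element set above.

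For $D_4$, the positive roots are the three end simple roots, the highest root, and four pairs that sum to the highest root. Since $|I|\geq6$, the set $I$ contains an end simple root, and with it all six roots involving it. These include one root from each pair. Another end simple root would bring in both roots of some pair. So $I$ consists of these six roots.

In both cases $\mathfrak a$ is the nilradical of a parabolic subalgebra. The opposite parabolic
$$\mathfrak p\simeq(so_d\oplus\mathbb C)\ltimes\mathbb C^d,\qquad d=5\text{ or }6,$$
is complementary to $\mathfrak a$, and hence to some conjugate of $\mathfrak s$. By assertion 3 of Lemma 1, $\mathfrak p$ has index zero. But by Raïs' formula its index is that of $so_{d-1}$, namely 2. This is a contradiction. $\square$

*Remark 3.* The largest dimensions of abelian subalgebras go back to Malcev [23]. For $B_3$ and $D_4$ the dimension $R+2$ does occur, and the point is that such subalgebras are never shadows.

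*Proof of the implications $1\Rightarrow2$ and $1\Rightarrow3$.* Take $y$ realizing $d(\mathcal O)$. The shadow $\mathfrak s_{n+1}(x+y\lambda^n)$ is abelian by assertion 4 of Lemma 1, with $V=\lambda^n\mathfrak g$. So $d(\mathcal O)=R$, and Theorem 2 gives condition 3.

For condition 2 we may assume $n>m$. Take a generic $\mu\in X=K\nu+M^m$, and put $t=1/z$ and $\gamma=t^n\mu$. The space $V=t^nM^m$ satisfies the hypothesis of assertion 4 of Lemma 1 with $k=n$. Hence $\mathfrak s_n(\gamma)$ is abelian and has dimension $R$.

The first term on the right of (2) vanishes by Proposition 1. Further, $[\zeta_1,\gamma]\in t^n\mathfrak g[[t]]$. By assertion 2 of Lemma 1, it equals $[\zeta,\gamma]$ for some $\zeta\in t\mathfrak g[[t]]$. By (1),
$$(\mu,[\zeta_1,\zeta_2])=(\zeta,[\zeta_2,\mu])\in t\,\mathbb C[[t]].$$
So the second term vanishes as well. $\square$

**2. The other simple algebras.** Let $\mathfrak g=\bigoplus_{|i|\le D}\mathfrak g^i$ be a $\mathbb Z$-grading with $D\geq1$, and put $\mathfrak q=\bigoplus_{i<D}\mathfrak g^i$. Lower indices now denote components in this grading. The kernel of the form $(c,[\cdot,\cdot])$ on $\mathfrak q$ is
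$$\mathfrak q(c)=\{\zeta\in\mathfrak q:\ [\zeta,c]\in\mathfrak g^{-D}\}.$$

**Lemma 5.** *Let $1\le j\le D$, and let $c\in\bigoplus_{i\le j}\mathfrak g^i$ satisfy*
$$\dim\mathfrak q(c)<\dim\mathfrak g^D-R.\tag{5}$$
*For $k\geq1$ put $\gamma^0=\sum_it^{k(j-i)}c_i$. Then*
$$\dim\mathfrak s_{k(j+2D)}\bigl(\gamma^0+t^{k(j+D)}y\bigr)>R$$
*for all $y\in\mathfrak g[[t]]$ with $y(0)$ generic.*

*Proof.* The series in question is $\gamma=\sum_it^{k(j-i)}c_i(t)$, where $c_i(t)=c_i+t^{k(D+i)}y_i(t)$. Condition (5) is open, so it holds for $c(0)=c+y_{-D}(0)$ when $y(0)$ is generic.

Consider those $\zeta\in\mathfrak g[[t]]$ for which $[\zeta,c(t)]\in\mathfrak g^{-D}[[t]]$. They form a direct summand of rank at least $\dim\mathfrak g^D$. For such $\zeta$ put $\xi=\sum_it^{k(D-i)}\zeta_i$. Then
$$[\xi,\gamma]=t^{k(j+2D)}[\zeta,c(t)],\qquad \xi(0)=\zeta_D(0).$$
If $\zeta_D(0)=0$, then $\zeta(0)\in\mathfrak q(c(0))$. So the shadow has dimension at least $\dim\mathfrak g^D-\dim\mathfrak q(c(0))>R$. $\square$

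**Proposition 3.** *Let $\mathfrak g$ be simple and not of the seven types. Put $D=2$ for $so_9$ and $D=1$ otherwise. For every positive multiple $r$ of $D$ there is $\gamma^0\in\mathfrak g[t]$ of degree at most $2r$ such that $\dim\mathfrak s_{3r}(\gamma^0+t^{2r}y)>R$ for all $y\in\mathfrak g[[t]]$ with $y(0)$ generic.*

*Proof.* We first verify (5), with $j=D$, for three algebras.

For $sl_5$, take the grading by blocks of sizes 2 and 3. The algebra $\mathfrak g^0$ has an open orbit on the $2\times3$ matrices. Its stabilizer is the affine algebra $gl_2\ltimes\mathbb C^2$, of index zero. So for generic $c$, (5) reads $0<6-4$.

For $sp_6$, take $\mathfrak g^0=gl_3$ and $\mathfrak g^1=S^2\mathbb C^3$. The open orbit has stabilizer $so_3$, and (5) reads $1<6-3$.

For $so_9$, take $\mathfrak g^0=gl_4$, $\mathfrak g^1=\mathbb C^4$ and $\mathfrak g^2=\Lambda^2\mathbb C^4$. It suffices to find $c$ with $\mathfrak q(c)=0$. Let $e\in\mathfrak g^2$ be non-degenerate, so that its stabilizer in $\mathfrak g^0$ is $sp_4$. The operator $ad\,e$ maps $\mathfrak g^{-1}$ bijectively onto $\mathfrak g^1$, and $\mathfrak g^{-2}$ bijectively onto the orthogonal complement of $sp_4$ in $\mathfrak g^0$.

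Choose a Cartan subalgebra $\mathfrak t\subset sp_4$, an element $A\in\mathfrak t$ regular in $sp_4$, and $v\in\mathfrak g^{-1}$ with $\dim[\mathfrak t,v]=2$. Let $\Pi\subset\mathfrak g^1$ be the plane orthogonal to $[\mathfrak t,v]$. Put $c=e+A+v+w$ with $w\in\mathfrak g^{-2}$. The equations of $\mathfrak q(c)$ are
$$[\zeta_0,e]=0,\qquad[\zeta_{-1},e]+[\zeta_1,A]=0,$$
$$[\zeta_{-2},e]+[\zeta_0,A]+[\zeta_1,v]=0,\qquad[\zeta_{-1},A]+[\zeta_0,v]+[\zeta_1,w]=0 .$$

Pairing the third equation with $\mathfrak t$ gives $\zeta_1\in\Pi$. The first three equations express $\zeta_{-1}$ and $\zeta_0\bmod\mathfrak t$ linearly through $\zeta_1$, without involving $w$. Pairing the fourth with $u\in\Pi$ then gives
$$\varphi(\zeta_1,u)-(w,[\zeta_1,u])=0,$$
where the bilinear form $\varphi$ on $\Pi$ does not depend on $w$.

The bracket $\Lambda^2\mathfrak g^1\to\mathfrak g^2$ is bijective. So we can choose $w$, and scale it, to make the left side a non-degenerate form on $\Pi$. Then $\zeta_1=0$. It follows that $\zeta_{-1}=\zeta_{-2}=0$ and $\zeta_0\in\mathfrak t$. Finally, $[\zeta_0,v]=0$ forces $\zeta_0=0$.

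Lemma 5 with $k=r/D$ settles these three algebras. Every other Dynkin diagram outside the list contains $A_4$ or $C_3$. Let $\mathfrak l$ be the corresponding Levi subalgebra. Take the polynomial just constructed for $[\mathfrak l,\mathfrak l]$, whose constant term is nilpotent. Add to it a central element of $\mathfrak l$ whose centralizer is $\mathfrak l$, and call the sum $\gamma^0$.

The operator $ad\,\gamma^0$ is invertible on $\mathfrak l^\perp[[t]]$. So conjugation by $\exp(t^{2r}\zeta)$, with a suitable $\zeta\in\mathfrak l^\perp[[t]]$, removes the $\mathfrak l^\perp$-component of $\gamma^0+t^{2r}y$ modulo $t^{4r}$. The shadow of the result contains the centre of $\mathfrak l$ and the shadow computed in $[\mathfrak l,\mathfrak l]$. Its dimension therefore exceeds $R$. $\square$

**Corollary 3.** *Let $\mathfrak g,D,r$ be as in Proposition 3, and let $m=1$.*

1. *There is $\nu\in M^{3r}$ such that the spectral invariants are incomplete on $\mathcal O(\mu)$ for generic $\mu\in\nu+M^r$.*
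2. *For each $n\ge2D$ there is an orbit in $\mathfrak g\langle n\rangle$ on which the shifted invariants are incomplete for all regular $a$.*

*Proof.* For the first assertion take $\nu=\lambda^{3r}\gamma^0(1/\lambda)$ and apply Lemma 3. For the second take $r=D$ and $x=\gamma^0(\lambda)\bmod\lambda^{2D}$. Since $\mathfrak s_{2D+1}\supset\mathfrak s_{3D}$, we get $d(\mathcal O)>R$ for $n=2D$. Larger $n$ are reached through the identity $\mathfrak s_{k+1}(\lambda\gamma)=\mathfrak s_k(\gamma)$. $\square$

A generic element of $\nu+M^r$, used as the prescribed polynomial, violates condition 2 of Theorem 3. The second assertion violates condition 3. This completes the proof of Theorem 3.

*Remark 4.* The $sl_5$ example can be checked by a direct count. For generic $x=c_1+c_0\lambda$, the first two shadows have dimensions 12 and 6. So the orbit has dimension $48-18=30$. On it $tr\,\mu^d$ is divisible by $\lambda^d$, has degree at most $2d$, and has a constant coefficient at $\lambda^{2d}$. This leaves at most $2+3+4+5=14$ integrals, while 15 are needed.

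The same construction shows that the degree $2\ell$ in Theorem 1 cannot be raised by one.

**Proposition 4.** *Let $\ell\ge1$, $p=2(\ell+1)$, $\mathfrak g=sl_{p(\ell+1)}$ and $m=1$. There is $\nu\in M^{2\ell+1}$ such that the spectral invariants are incomplete on $\mathcal O(\mu)$ for generic $\mu\in\nu+M^\ell$.*

*Proof.* Grade $\mathfrak g\subset gl_p\otimes gl_{\ell+1}$ by the principal grading of the second factor. Then $D=\ell$ and $\dim\mathfrak g^D-R=p^2/2+1$. Put
$$c=\mathrm{diag}(\alpha_1,\dots,\alpha_p)\otimes1+1\otimes e,$$
where $e$ is the nilpotent Jordan block and the $\alpha_\rho$ are distinct with zero sum.

The blocks $\zeta_{\rho\sigma}\in gl_{\ell+1}$ of an element of $\mathfrak q(c)$ have zero $(1,\ell+1)$-entry and satisfy
$$(\alpha_\sigma-\alpha_\rho-ad\,e)\,\zeta_{\rho\sigma}\in\mathbb C E_{\ell+1,1}.$$
For $\rho\ne\sigma$, the solutions are the multiples of $\sum_i(\alpha_\sigma-\alpha_\rho)^{-i}(ad\,e)^iE_{\ell+1,1}$. This matrix has a non-zero $(1,\ell+1)$-entry, coming from $i=2\ell$. So $\zeta_{\rho\sigma}=0$.

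For $\rho=\sigma$, the block commutes with $e$, because $E_{\ell+1,1}$ is not in the image of $ad\,e$. Hence $\dim\mathfrak q(c)\le p(\ell+1)=p^2/2$, and (5) holds. Apply Lemma 5 with $j=k=1$, and then Lemma 3 with $\nu=\lambda^{2\ell+1}\gamma^0(1/\lambda)$. $\square$

*Remark 5.* Two finer questions are not decided here. For a fixed algebra outside the list, the necessary proportion of generic coefficients lies asymptotically between $1/3$ and $1/2$, but its value is not determined. For $so_9$, Corollary 3 does not cover $n=2,3$.

**3. The $sl_3$ case.** Theorem 3 applies to both realizations studied in [1]. In the principal one, which leads to the stationary Boussinesq equations, it suffices that the components of the three lowest grades be generic. In the homogeneous one, it suffices that the lowest coefficient be generic.

The homogeneous example of [1] has $n=N+2$ and the non-regular leading coefficient $a=\frac13\mathrm{diag}(1,1,-2)$. By (3), with $\gamma=t^n\mu(1/t)$,
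$$\dim\mathcal O(\mu)=\sum_{k=1}^{n-1}\bigl(8-\dim\mathfrak s_k(\gamma)\bigr).$$
Here $\mathfrak s_1=gl_2$, and for a generic next coefficient all later shadows have dimension 2. So the generic orbit with this leading term has dimension $6N+4$, rather than the value $6N+6$ given by the count in [1]. By Theorem 3 it carries $3N+2$ independent spectral invariants, and the system is integrable.

The condition on the lowest coefficient cannot be dropped, even for $sl_3$. The orbit of $a\lambda^2$ is $a\lambda^2+[\mathfrak g,a]\lambda\simeq T^*\mathbb C^2$. The spectral invariants on it are $GL_2$-invariant, so only one of them is independent.
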